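\documentclass[leqno]{amsart}

\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\bP}{\mathbb P}
\newcommand{\fm}{\mathfrak m}
\newcommand{\sE}{\mathcal E}
\newcommand{\sF}{\mathcal F}
\newcommand{\sG}{\mathcal G}
\newcommand{\sI}{\mathcal I}
\newcommand{\sK}{\mathcal K}
\newcommand{\sM}{\mathcal M}
\newcommand{\sO}{\mathcal O}
\newcommand{\sP}{\mathcal P}
\newcommand{\sR}{\mathcal R}
\newcommand{\sT}{\mathcal T}
\newcommand{\sU}{\mathcal U}
\newcommand{\sV}{\mathcal V}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\GSp}{\mathrm{GSp}}

\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
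\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\numberwithin{equation}{section}

\begin{document}

\title{Reductive structure groups of syzygy bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the holonomy group of every stable syzygy bundle on a smooth polarised complex projective variety of dimension at least two.
Unless the bundle is defined by Pfaffians, this group is the full general linear group, and all Schur functors of the bundle are stable.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Ein and Lazarsfeld \cite[Proposition~3.2]{EL92} proved that if $L$ is a line bundle of degree at least $2g+1$ on a curve of genus $g \ge 1$, then the kernel $\sM_L$ of evaluation on the sections of $L$ is cohomologically stable.
This means that for $0 < p < \operatorname{rk} \sM_L$, every line bundle contained in $\bigwedge^p \sM_L$ has slope less than that of $\bigwedge^p \sM_L$.
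In higher dimension the weaker property of slope stability is known for sufficiently positive $L$, by Ein, Lazarsfeld and Mustopa \cite{ELM13} for surfaces and by Rekuski \cite{Rek24} in general.
The exterior powers and other Schur functors of a stable bundle are polystable, and their decomposition is governed by a reductive group, the holonomy group \cite{Bo94,BK08}.
The problem of finding this group for stable syzygy bundles was taken up by Kaid and Kasprowitz \cite{KK12}, who computed it in examples of small rank.
Here we solve the problem in all ranks, for forms of arbitrary degrees on any smooth projective variety of dimension at least two.

The results are best expressed in terms of reductions of structure group.
We work over $\C$, and reductive groups need not be connected.
A vector bundle of rank $r$ is said to \emph{reduce to} a subgroup $G$ of $\GL_r$ if its frame bundle contains a principal $G$-subbundle.
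As in \cite{BO23}, a principal bundle under a reductive group is \emph{minimal} if it cannot be reduced to any proper reductive subgroup.
We call a vector bundle minimal if its frame bundle is.
The Schur functors of a minimal vector bundle are indecomposable, and they are stable if the bundle is (Theorem~\ref{t:min} and Lemma~\ref{l:stable} below).

Let $X$ be a smooth projective variety of dimension at least two with an ample line bundle $L$, and let $s_0, \dots, s_r$ be sections of positive powers $L^{d_0}, \dots, L^{d_r}$ with no common zero.
Their \emph{syzygy bundle} $\sM$ is the kernel of the map from $\bigoplus_i L^{-d_i}$ onto $\sO_X$ which they define.
If the $s_i$ are the submaximal Pfaffians of an alternating matrix, then $\sM$ reduces to the group $\GSp_r$ of symplectic similitudes.
We show that a stable syzygy bundle has no other reduction to a proper reductive subgroup (Theorem~\ref{t:main} below), and that this one occurs only on surfaces.
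Apart from the Pfaffian case, all Schur functors of $\sM$ are thus stable (Theorem~\ref{t:stable} below).
Together with a recent theorem of Langer \cite{La26}, the proof also shows that almost all reductions modulo $p$ of a stable syzygy bundle are strongly stable.
The corresponding assertion for curves fails by an example of Brenner \cite{Br05}.

In the two cases of most interest the structure group can be found with no assumption of stability (Corollary~\ref{c:main} below).
The bundle $\sM_L$ is minimal for every globally generated $L$ which maps $X$ onto a variety of dimension at least two.
In particular it is cohomologically stable whenever it is stable, so that the theorem of Ein and Lazarsfeld holds for sufficiently positive $L$ in every dimension.
On $\bP^n$ with $n \ge 2$, the syzygy bundle of a minimal system of generators of an ideal is minimal unless $n = 2$ and the ideal is Gorenstein.

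The same method applies in two further settings.
For an ideal of grade at least three in a factorial henselian local ring, the structure group of the syzygy module is special linear, except for Gorenstein ideals of grade three, where it is symplectic (Theorem~\ref{t:local} below).
In dimension at least two, the kernel of evaluation on $k$-jets of a sufficiently positive twist of a simple vector bundle is minimal, and hence so is the normal bundle of a sufficiently positive embedding (Theorem~\ref{t:jets} below).
The stability of such kernels, recently proved for line bundles on curves by Du and Sun \cite{DS26}, is considered here only for normal bundles of Veronese varieties.
These were known to be semistable \cite{Sh24}, and we show that in dimension and degree at least three all of their Schur functors are stable (Corollary~\ref{c:ver} below).

The general facts needed about minimal bundles are taken from Biswas and O'Sullivan \cite{BO23}.
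That the symmetric square of a representation almost determines the group (Lemma~\ref{l:group}) is well known, and is applied to holonomy groups in \cite{BK08} and \cite{La26}.
The main step is therefore to show that $\Sym^2 \sM$ is indecomposable.
We lift an endomorphism of $\Sym^2 \sM$ to a resolution, as is usually done for Steiner bundles \cite{DK93}.
The lift acts on only one factor of a tensor square while preserving the symmetric tensors, and this forces it to be a scalar modulo nilpotents.
The dimension hypothesis provides the vanishing needed for the lift.

\section{Preliminaries}

Varieties are reduced and irreducible, and stability means slope stability with respect to an ample line bundle.
We write $P \times^G V$ for the vector bundle associated to a principal $G$-bundle $P$ and a finite-dimensional representation $V$ of $G$.
By the Schur functors of a vector bundle of rank $r$ we mean the bundles associated to the irreducible representations of $\GL_r$.

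The next result is contained in \cite[Corollary~3.5 and Theorem~3.10]{BO23}.
It rests on the uniqueness of minimal reductions, due to Bogomolov \cite{Bo94} and O'Sullivan \cite{O19}.

\begin{thm}\label{t:min}
Let $X$ be a $\C$-scheme for which $H^0(X,\sO_X)$ is henselian local with residue field $\C$.
Let $G$ be a reductive group and $P$ a minimal principal $G$-bundle over $X$.
\begin{enumerate}
\item If $V$ is an irreducible representation of $G$, then $P \times^G V$ is indecomposable.
\item If $G$ is connected, $X$ is locally noetherian and normal, and $f:X' \to X$ is proper and surjective, then $f^*P$ is minimal.
\end{enumerate}
\end{thm}

\begin{lem}\label{l:stable}
Let $f:X' \to X$ be a finite surjective morphism of smooth projective varieties, and $A$ an ample line bundle on $X$.
Let $G$ be a connected reductive subgroup of $\GL_r$, and $P$ a minimal principal $G$-bundle over $X$ such that $P \times^G \C^r$ is $A$-polystable.
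Then $f^*(P \times^G V)$ is $f^*A$-stable for every irreducible representation $V$ of $G$.
\end{lem}

\begin{proof}
The representation $V$ is a direct summand of a tensor product of copies of $\C^r$ and its dual.
Polystability of vector bundles is preserved by duals, direct summands, tensor products and finite pullback \cite[Lemma~3.2.3 and Theorem~3.2.11]{HL10}.
Thus $f^*(P \times^G V)$ is polystable.
It is indecomposable by Theorem~\ref{t:min}, and hence stable.
\end{proof}

\begin{lem}\label{l:group}
Let $V$ be a vector space of finite dimension at least two, and $G$ a reductive subgroup of $\GL(V)$ for which $\Sym^2 V$ is irreducible.
Then either the identity component $G^0$ consists of scalars, or its derived group is $\SL(V)$ or the symplectic group of a form on $V$.
\end{lem}

\begin{proof}
The isotypic components $V_i$ of $V$ under $G^0$ are permuted by $G$.
Since $\bigoplus_i \Sym^2 V_i$ is stable under $G$, there is only one of them.
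Thus $V = V' \otimes V''$, with $G^0$ acting irreducibly on $V'$ and trivially on $V''$.
Every element of $G$ normalises the algebra $\End(V') \otimes 1$, and so has the form $g' \otimes g''$.
It follows that $G$ preserves the decomposition
\begin{equation*}
\Sym^2 V = (\Sym^2 V' \otimes \Sym^2 V'') \oplus ({\textstyle\bigwedge^2} V' \otimes {\textstyle\bigwedge^2} V''),
\end{equation*}
so that $V'$ or $V''$ has dimension one.
In the first case $G^0$ consists of scalars.

In the second case $V$ is irreducible under $G^0$, which therefore has a unique closed orbit $Z$ in the projective space of lines in $V$.
The quadratic forms vanishing on $Z$ form a proper $G$-subspace of $\Sym^2 V^\vee$, which must be $0$.
By a theorem of Kostant, $Z$ is an intersection of quadrics \cite{Li82}.
Thus the derived group of $G^0$ acts transitively on the projective space.
The only connected semisimple subgroups of $\SL(V)$ which do so are $\SL(V)$ and the symplectic groups \cite{De77}.
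\end{proof}

\begin{lem}\label{l:alt}
Let $X$ be a normal projective variety and $\sV$ a vector bundle of rank $r \ge 2$ over $X$.
Suppose that $\Sym^2 \sV$ is indecomposable, that $\det \sV$ has infinite order, and that $\sV$ does not become a direct sum of copies of one line bundle on any connected finite \'etale cover of $X$.
If $\sV$ reduces to a proper reductive subgroup $G$ of $\GL_r$, then $r$ is even and at least $4$, and $G$ is conjugate to $\GSp_r$.
\end{lem}

\begin{proof}
The representation $\Sym^2 \C^r$ of $G$ is indecomposable and hence irreducible.
If $P$ is the given principal $G$-bundle, then $\sV$ reduces to $G^0$ over the finite \'etale cover $P/G^0$ of $X$.
Thus $G^0$ does not consist of scalars.
By Lemma~\ref{l:group}, after conjugation $G$ lies either between $\SL_r$ and $\GL_r$, or between $\Sp_r$ and its normaliser $\GSp_r$.
In each case the quotient of the larger group by the smaller is the multiplicative group.
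The image of $G$ in this quotient is infinite because $\det \sV$ has infinite order, so that $G$ is the larger group.
Finally $\GSp_2 = \GL_2$.
\end{proof}

Let $W$ be a finite-dimensional vector space.
The powers $w^m$ for $w \in W$ form an irreducible subset of $\Sym^m W$ which spans it.
Consequently, an endomorphism of $\Sym^m W$ which has $w^m$ as an eigenvector for every $w$ in a dense subset of $W$ is a scalar.
For $m \ge 2$ we have an injective linear map
\begin{equation*}
\delta:\Sym^m W \longrightarrow W \otimes \Sym^{m-1} W, \qquad w^m \longmapsto m\, w \otimes w^{m-1}.
\end{equation*}
Contracting $\delta(q)$ with $\xi \in W^\vee$ gives the derivative of $q$ along $\xi$.

\begin{lem}\label{l:lin}
If $b$ is an endomorphism of $\Sym^{m-1} W$ such that $1 \otimes b$ preserves the image of $\delta$, then $b$ is a scalar.
\end{lem}

\begin{proof}
Let $w \ne 0$.
Then $w \otimes b(w^{m-1}) = \delta(q)$ for some $q$.
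The derivative of $q$ along every $\xi$ with $\xi(w) = 0$ vanishes, so that $q$ is a multiple of $w^m$.
Thus $w^{m-1}$ is an eigenvector of $b$.
\end{proof}

Let $S$ be a commutative $\C$-algebra, $F$ a free $S$-module of finite rank, and $s:F \to S$ a linear form.
Then $s$ extends to a derivation $\partial$ of the symmetric algebra of $F$, which lowers degrees by one.

\begin{lem}\label{l:chain}
Let $I$ be the image of $s$, and let $\fm$ be an ideal of $S$ with $S/\fm = \C$ for which $F/\fm F \to I/\fm I$ is bijective.
Let $m \ge 2$, and let $\alpha$ and $\beta$ be endomorphisms of $\Sym^m F$ and $\Sym^{m-1} F$ with $\partial \alpha = \beta \partial$.
Then $\alpha$ is congruent modulo $\fm$ to a scalar.
\end{lem}

\begin{proof}
The image of $\Sym^m F$ under $\partial$ lies in $I \Sym^{m-1} F = I \otimes_S \Sym^{m-1} F$, on which $\beta$ acts as $1 \otimes \beta$.
Identify $I/\fm I$ with $W = F/\fm F$.
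Then the reduction modulo $\fm$ of
\begin{equation*}
\partial:\Sym^m F \longrightarrow I \otimes_S \Sym^{m-1} F
\end{equation*}
is $\delta$.
The reductions of $\alpha$ and $\beta$ thus satisfy $\delta \overline{\alpha} = (1 \otimes \overline{\beta}) \delta$.
By Lemma~\ref{l:lin}, $\overline{\beta}$ is a scalar.
Since $\delta$ is injective, so is $\overline{\alpha}$.
\end{proof}

Now let $\sF$ be a vector bundle of rank $r+1$ over a $\C$-scheme $X$, and let $s:\sF \to \sO_X$ be an epimorphism with kernel $\sM$.
For $m \ge 1$ we have an exact sequence
\begin{equation}\label{e:sym}
0 \longrightarrow \Sym^m \sM \longrightarrow \Sym^m \sF \xrightarrow{\ \partial\ } \Sym^{m-1} \sF \longrightarrow 0.
\end{equation}
Indeed locally $\sF = \sM \oplus \sO_X e$ with $s(e) = 1$, and $\partial$ is differentiation with respect to $e$.
If
\begin{equation}\label{e:ext}
\Ext^1(\Sym^{m-1} \sF, \Sym^m \sF) = 0,
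\end{equation}
then every endomorphism of $\Sym^m \sM$ extends to an endomorphism $\alpha$ of $\Sym^m \sF$, and $\alpha$ induces an endomorphism $\beta$ of $\Sym^{m-1} \sF$ with $\partial \alpha = \beta \partial$.

We say that $s$ is \emph{Pfaffian} if $r = 2l$ is even and there exist a line bundle $N$, a section $\omega$ of $\bigwedge^2 \sF \otimes N$, and a trivialisation of $\det \sF \otimes N^l$, such that
\begin{equation*}
s(v) = v \wedge \omega^l
\end{equation*}
for local sections $v$ of $\sF$.
When $\sF$ is a direct sum of line bundles, $\omega$ is an alternating matrix, and the components of $s$ are up to non-zero constants its $r \times r$ Pfaffians.

\begin{lem}\label{l:pf}
For $r = 2l$, the vector bundle $\sM$ reduces to $\GSp_r$ if and only if $s$ is Pfaffian.
\end{lem}

\begin{proof}
Such a reduction exists if and only if for some line bundle $N$ there is a section $\omega$ of $\bigwedge^2 \sM \otimes N$ with $\omega^l$ nowhere zero.
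In a vector space of dimension $2l+1$, a bivector $\omega$ with $\omega^l \ne 0$ lies in the exterior square of a unique hyperplane, namely the kernel of $v \mapsto v \wedge \omega^l$.
The result follows, because two epimorphisms from $\sF$ to line bundles have the same kernel if and only if they differ by an isomorphism.
\end{proof}

We also need the structure theorem of Buchsbaum and Eisenbud \cite{BE77}.
An ideal $I$ of grade three in a noetherian local ring $R$ is called Gorenstein if $R/I$ has a free resolution of length three with last term of rank one.
Given an alternating matrix of odd size at least three with entries in the maximal ideal of $R$, its submaximal Pfaffians generate an ideal of grade at most three.
If the grade is three, the ideal is Gorenstein and the Pfaffians generate it minimally.
Every Gorenstein ideal of grade three arises in this way.
The same holds for homogeneous ideals and matrices over a polynomial ring.

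\section{Projective varieties}

\emph{In this section $X$ is a normal projective variety.}

Let $L$ be a line bundle on $X$, let
\begin{equation*}
0 < d_0 \le d_1 \le \dots \le d_r
\end{equation*}
be integers, and let $s_i \in H^0(X,L^{d_i})$ for $0 \le i \le r$ be sections with no common zero.
Their syzygy bundle $\sM$ is defined by the exact sequence
\begin{equation*}
0 \longrightarrow \sM \longrightarrow \sF \xrightarrow{\ s\ } \sO_X \longrightarrow 0, \qquad \sF = \bigoplus_{i=0}^r L^{-d_i}.
\end{equation*}
Powers of the $s_i$ of a common degree define a morphism from $X$ to $\bP^r$.
The dimension $\kappa$ of its image is the Iitaka dimension of $L$, and is $\dim X$ if $L$ is ample.
Unless otherwise stated we assume that
\begin{equation*}
\kappa \ge 2.
\end{equation*}
Then $r \ge 2$, and
\begin{equation}\label{e:mum}
H^0(X,L^{-j}) = H^1(X,L^{-j}) = 0 \quad \text{for } j > 0,
\end{equation}
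where the vanishing of $H^1$ is a theorem of Mumford \cite[Theorem~2]{Mu67}.
Each projection $\sM \to L^{-d_i}$ is non-zero, because otherwise every $s_j$ with $j \ne i$ would be $0$.

Write $S$ for the graded ring $\bigoplus_{j \ge 0} H^0(X,L^j)$, $\fm$ for its ideal of elements of positive degree, and $I$ for the ideal generated by the $s_i$.
The $s_i$ will be called \emph{irredundant} if their classes form a basis of $I/\fm I$.
For equal degrees this means that they are linearly independent.
Morphisms between direct sums of powers of $L$ will be identified with homomorphisms of degree zero between the corresponding graded free $S$-modules.
An endomorphism of such a module which is $0$ modulo $\fm$ is nilpotent, because its matrix is strictly triangular when the basis is ordered by degree.

Let $h$ be the class of $L$ in $H^2(X,\Q)$, and put
\begin{equation*}
z = (d_0 + \dots + d_r)/r.
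\end{equation*}
Then $c_1(\sM) = -rzh$.
For $j \le \kappa$, the class $h^j$ has positive degree with respect to any ample line bundle.

\begin{lem}\label{l:chern}
If $z \ge d_r$, then the component of $\ch(\sM)e^{zh}$ in $H^{2j}(X,\Q)$ is non-zero for $2 \le j \le \kappa$.
\end{lem}

\begin{proof}
The numbers $u_i = z - d_i$ satisfy $0 \le u_i < z$ and $\sum_i u_i = z$.
Hence $\sum_i u_i^j < z^j$ for $j \ge 2$.
The component in question is $(\sum_i u_i^j - z^j)h^j/j!$.
\end{proof}

\begin{prop}\label{p:sym}
Suppose that one of the following conditions holds:
\begin{itemize}
\item[(a)] the $s_i$ are irredundant and $H^1(X,L^j) = 0$ for every integer $j$;
\item[(b)] the $s_i$ are irredundant and $d_r < d_0 + d_1$;
\item[(c)] $\sM$ is stable with respect to some ample line bundle.
\end{itemize}
Then $\Sym^2 \sM$ is indecomposable.
\end{prop}

\begin{proof}
It is enough to show that every endomorphism $\varphi$ of $\Sym^2 \sM$ is the sum of a scalar and a nilpotent endomorphism.

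Suppose first that (a) holds, or that (b) holds and $d_0 = d_1$.
The group $\Ext^1(\sF,\Sym^2 \sF)$ is a direct sum of groups $H^1(X,L^{d_k - d_i - d_j})$, which vanish by hypothesis or by \eqref{e:mum}.
Thus \eqref{e:ext} holds for $m = 2$, and $\varphi$ extends to an endomorphism $\alpha$ of $\Sym^2 \sF$.
By Lemma~\ref{l:chain}, $\alpha$ is congruent modulo $\fm$ to a scalar $c$.
Then $\alpha - c$ and hence $\varphi - c$ is nilpotent.

Suppose next that (b) holds and $d_0 < d_1$.
Write $\sF = L^{-d_0} \oplus \sF'$, and let
\begin{equation*}
\sG = (L^{-d_0} \otimes \sF') \oplus \Sym^2 \sF'
\end{equation*}
be the quotient of $\Sym^2 \sF$ by its summand $L^{-2d_0}$.
On this summand $\partial$ is the monomorphism $2s_0:L^{-2d_0} \to L^{-d_0}$.
Thus \eqref{e:sym} gives an exact sequence
\begin{equation*}
0 \longrightarrow \Sym^2 \sM \longrightarrow \sG \longrightarrow \sT \oplus \sF' \longrightarrow 0
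\end{equation*}
with $\sT$ a torsion sheaf.
Denote by $\partial'$ the component $\sG \to \sF'$.
Each summand of $\sG$ is of the form $L^{-j}$ with $j \ge d_0 + d_1$, so that $j > d_r$ and $j > 2d_0$.
By \eqref{e:mum} it follows that $\Ext^1(\sF,\sG) = 0$, and that every morphism $L^{-2d_0} \to \sG$ is $0$.
The composite of $\varphi$ with the embedding into $\sG$ therefore extends to $\Sym^2 \sF$, and the extension factors through an endomorphism $\alpha$ of $\sG$.
Now $\alpha$ induces an endomorphism of $\sT \oplus \sF'$, and hence, modulo torsion, an endomorphism $\beta$ of $\sF'$ with $\partial' \alpha = \beta \partial'$.

Write $I/\fm I = W = \C w_0 \oplus W'$, where $w_0$ is the class of $s_0$ and $W'$ is spanned by the classes of the other $s_i$.
The entries of $\partial'$ lie in $I$.
As in the proof of Lemma~\ref{l:chain}, reduction modulo $\fm$ thus gives a linear map
\begin{equation*}
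\delta':(w_0 \otimes W') \oplus \Sym^2 W' \longrightarrow W \otimes W' = (w_0 \otimes W') \oplus (W' \otimes W')
\end{equation*}
with $\delta' \overline{\alpha} = (1 \otimes \overline{\beta}) \delta'$.
It is the direct sum of the identity and the map $\delta$ for $W'$.
Since $1 \otimes \overline{\beta}$ preserves both $W' \otimes W'$ and the image of $\delta'$, it preserves $\delta(\Sym^2 W')$.
By Lemma~\ref{l:lin}, $\overline{\beta}$ is a scalar $c$, and $\overline{\alpha} = c$ because $\delta'$ is injective.
Again $\alpha - c$ and hence $\varphi - c$ is nilpotent.

Finally, (c) implies (b).
Indeed if the $s_i$ were not irredundant, some $s_i$ would lie in the ideal generated by the others, and $L^{-d_i}$ would be a direct summand of $\sM$.
Further, since $\sM \to L^{-d_r}$ is non-zero, stability implies that
\begin{equation}\label{e:z}
z > d_r.
\end{equation}
Thus $rd_r < d_0 + \dots + d_r \le d_0 + d_1 + (r-1)d_r$.
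\end{proof}

\begin{thm}\label{t:main}
Suppose that one of the conditions \textup{(a)}, \textup{(b)} or \textup{(c)} of Proposition~\ref{p:sym} holds.
Then $\sM$ reduces to a proper reductive subgroup $G$ of $\GL_r$ if and only if $s$ is Pfaffian, $r \ge 4$, and $G$ is conjugate to $\GSp_r$.
\end{thm}

\begin{proof}
By Lemma~\ref{l:pf}, it is enough to verify the hypotheses of Lemma~\ref{l:alt} for $\sM$.
The first holds by Proposition~\ref{p:sym}, and the second because $c_1(\sM) \ne 0$.
Suppose that $f^*\sM$ is isomorphic to $N^{\oplus r}$ for a line bundle $N$ on a connected finite \'etale cover $f:X' \to X$.
Then $c_1(N) = -zf^*h$, and there is a non-zero morphism from $N$ to $f^*L^{-d_r}$.
Comparing degrees shows that $z \ge d_r$.
On the other hand $\ch(\sM)e^{zh} = r$, because this holds after pullback to $X'$ and $f^*$ is injective on rational cohomology.
This contradicts Lemma~\ref{l:chern} with $j = 2$.
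\end{proof}

\begin{cor}\label{c:main}
The vector bundle $\sM$ is minimal in each of the following cases.
\begin{enumerate}
\item Every $d_i$ is $1$ and the $s_i$ form a basis of $H^0(X,L)$.
\item $\kappa \ge 3$, and either $\sM$ is stable or the $s_i$ are linearly independent of equal degree.
\item $X = \bP^n$, $L = \sO(1)$, the $s_i$ are irredundant, and either $n \ge 3$ or $S/I$ is not Gorenstein.
\end{enumerate}
\end{cor}

\begin{proof}
Theorem~\ref{t:main} applies in each case.
We may thus suppose that $s$ is Pfaffian with $r = 2l \ge 4$, and derive a contradiction.
Let $N$ and $\omega$ be as in the definition.

(1) The entries of $\omega$ are sections of $N' = N \otimes L^{-2}$.
We have $N'^{\,l} \simeq L$, and the $s_i$ are forms of degree $l$ in these entries.
Since $\kappa \ge 2$, there are three entries $a$, $b$ and $c$ with $b/a$ and $c/a$ algebraically independent.
The monomials of degree $l$ in $a$, $b$ and $c$ are then linearly independent sections of $L$.
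Thus $(l+1)(l+2)/2 \le 2l+1$, which is false for $l \ge 2$.

(2) We have $\sM^\vee \simeq \sM \otimes N$, and hence $c_1(N) = 2zh$.
It follows that
\begin{equation*}
\ch(\sM^\vee)e^{-zh} = \ch(\sM)e^{zh},
\end{equation*}
so that the component of $\ch(\sM)e^{zh}$ in $H^6(X,\Q)$ is $0$.
But $z > d_r$, by \eqref{e:z} if $\sM$ is stable and trivially if the degrees are equal.
This contradicts Lemma~\ref{l:chern} with $j = 3$.

(3) Here $N$ is a power of $\sO(1)$, so that $\omega$ is a homogeneous alternating matrix over the polynomial ring $S$.
Its rows are relations between the $s_i$, and hence its entries lie in $\fm$.
Since $I$ has grade $n+1$, the theorem of Buchsbaum and Eisenbud shows that $n = 2$ and that $S/I$ is Gorenstein.
\end{proof}

The Pfaffian case does occur.
If $X = \bP^2$, $L = \sO(1)$, the $s_i$ are irredundant and $S/I$ is Gorenstein, then $s$ is Pfaffian by the theorem of Buchsbaum and Eisenbud.
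A general alternating matrix of linear forms gives an example for each even $r$, and pulling back along a finite morphism to $\bP^2$ gives examples on every normal projective surface.

The assumption that $\kappa \ge 2$ cannot be omitted.
On a smooth curve, a sufficiently positive twist of any vector bundle of rank $r$ is generated by $r+1$ sections.
Every vector bundle on the curve is thus up to twist the syzygy bundle of linearly independent sections of a line bundle.

Recall from \cite{La26} that \emph{almost all reductions} of a vector bundle on a polarised variety are said to be \emph{strongly geometrically stable} if there is a model over a finitely generated subring of $\C$ such that, on every closed fibre, all Frobenius pullbacks of the bundle are geometrically stable.
Langer \cite[Theorem~0.1]{La26} proves that on a smooth projective variety of dimension at least two, this holds for every stable bundle of rank at least two which has stable symmetric square and is not projectively flat.
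He also shows that the condition on the symmetric square cannot be dropped.

\begin{thm}\label{t:stable}
Suppose that $X$ is smooth and that $\sM$ is stable with respect to an ample line bundle $A$.
Let $G$ be $\GSp_r$ if $s$ is Pfaffian and $\GL_r$ otherwise, and let $P$ be a principal $G$-subbundle of the frame bundle of $\sM$.
\begin{enumerate}
\item For every irreducible representation $V$ of $G$, the vector bundle $P \times^G V$ is $A$-stable.
Its pullback along any finite surjective morphism $f$ from a smooth projective variety is $f^*A$-stable.
\item Almost all reductions of $\sM$ are strongly geometrically stable.
\end{enumerate}
\end{thm}

\begin{proof}
(1) The group $G$ is connected, and $P$ is minimal by Theorem~\ref{t:main}.
It thus suffices to apply Lemma~\ref{l:stable}.

(2) By (1), $\Sym^2 \sM$ is stable.
If $\sM$ were projectively flat we would have $\ch(\sM)e^{zh} = r$, contrary to \eqref{e:z} and Lemma~\ref{l:chern}.
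Hence Langer's theorem applies.
\end{proof}

When $L$ is globally generated and the $s_i$ form a basis of $H^0(X,L)$, the kernel $\sM_L$ of $H^0(X,L) \otimes \sO_X \to L$ is $\sM \otimes L$.

\begin{cor}\label{c:ML}
Let $X$ be a smooth projective variety of dimension at least two, and $A$ an ample line bundle on $X$.
\begin{enumerate}
\item Let $L$ be a globally generated line bundle of Iitaka dimension at least two.
If $\sM_L$ is $A$-stable, then so are all of its Schur functors, and $\sM_L$ is cohomologically stable.
\item For any line bundle $B$, the conclusions of \textup{(1)} hold with $L = A^d \otimes B$ for all large $d$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) The Schur functors are stable by Corollary~\ref{c:main}(1) and Lemma~\ref{l:stable}.
In particular for $0 < p < r$ the bundle $\bigwedge^p \sM_L$ is stable of rank greater than one, so that every line bundle contained in it has smaller slope.

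(2) For large $d$ the line bundle $L$ is very ample, and $\sM_L$ is $A$-stable by the main theorem of \cite{Rek24}.
\end{proof}

\section{Local rings}

\emph{In this section $R$ is a factorial noetherian henselian local $\C$-algebra with residue field $\C$.}

Let $I$ be a proper ideal of $R$ of grade at least three, with minimal generators $s_0, \dots, s_r$.
Then $r \ge 2$.
Denote by $X$ the complement in $\Spec(R)$ of the closed subscheme defined by $I$.
Since the local cohomology $H^i_I(R)$ vanishes for $i \le 2$, we have
\begin{equation*}
H^0(X,\sO_X) = R, \qquad H^1(X,\sO_X) = 0.
\end{equation*}
Every line bundle on $X$ is trivial, because $R$ is factorial.
Let $\sM$ be the kernel of the epimorphism $s:\sO_X^{r+1} \to \sO_X$ defined by the $s_i$.

\begin{thm}\label{t:local}
Let $G$ be $\Sp_r$ if $I$ is Gorenstein of grade three, and $\SL_r$ otherwise.
Then the frame bundle of $\sM$ has a minimal principal $G$-subbundle.
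\end{thm}

\begin{proof}
We first show that $\Sym^m \sM$ is indecomposable for every $m \ge 2$.
Since \eqref{e:ext} holds, an idempotent endomorphism $\varphi$ of $\Sym^m \sM$ extends to an endomorphism $\alpha$ of $\Sym^m \sO_X^{r+1}$, which is a matrix over $R$.
By Lemma~\ref{l:chain}, $\alpha$ is congruent to a scalar modulo the maximal ideal.
Thus $\alpha$ or $1 - \alpha$ is invertible, so that $\varphi$ or $1 - \varphi$ is a monomorphism, and $\varphi$ is $1$ or $0$.

Suppose that $\sM$ reduces to a reductive subgroup $G'$ of $\GL_r$.
Then every $\Sym^m \C^r$ is an irreducible representation of $G'$.
The identity component of $G'$ does not consist of scalars, because the dimensions of these representations would then be bounded by the number of components of $G'$.
By Lemma~\ref{l:group}, either $G'$ contains $\SL_r$, or after conjugation it lies between $\Sp_r$ and $\GSp_r$.
In the second case $s$ is Pfaffian by Lemma~\ref{l:pf}, with $\omega$ an alternating matrix over $R$.
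The rows of $\omega$ are relations between minimal generators, so that its entries lie in the maximal ideal.
By the theorem of Buchsbaum and Eisenbud, $I$ is then Gorenstein of grade three.
It follows that $\sM$ does not reduce to any proper reductive subgroup of $G$.

Since $\det \sM$ is trivial, $\sM$ reduces to $\SL_r$.
If $I$ is Gorenstein of grade three, the same theorem shows that $s$ is Pfaffian with $N = \sO_X$, so that $\sM$ reduces to $\Sp_r$.
\end{proof}

\begin{cor}\label{c:koszul}
If $I$ is not Gorenstein of grade three, then for $1 \le p \le r$ the module $Z_p$ of $p$-cycles in the Koszul complex of $s_0, \dots, s_r$ is indecomposable.
\end{cor}

\begin{proof}
The module $Z_p$ is torsion free, and the restriction to $X$ of its associated sheaf is $\bigwedge^p \sM$.
This bundle is indecomposable by Theorems~\ref{t:local} and \ref{t:min}.
\end{proof}

The condition on the grade is necessary: for a perfect ideal of grade two, $\sM$ is trivial.

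\section{Kernels of evaluation on jets}

\emph{In this section $X$ is a smooth projective variety of dimension $n \ge 2$.}

Let $\sP$ be a vector bundle over $X$, and $H$ a subspace of $H^0(X,\sP)$ which generates $\sP$.
Denote by $\sR$ the kernel of $H \otimes \sO_X \to \sP$.
In place of \eqref{e:sym} we have a sequence
\begin{equation}\label{e:four}
0 \longrightarrow \Sym^2 \sR \longrightarrow \Sym^2 H \otimes \sO_X \longrightarrow \sP \otimes H \longrightarrow {\textstyle\bigwedge^2} \sP \longrightarrow 0,
\end{equation}
in which $vw$ is sent to $v \otimes w + w \otimes v$, and $p \otimes v$ to $p \wedge v$.
It is exact, as can be seen by writing $H \otimes \sO_X$ locally as $\sR \oplus \sP$.

\begin{prop}\label{p:simple}
Suppose that the following conditions hold:
\begin{enumerate}
\item $H^1(X,\sP^\vee) = 0$ and $\Ext^1(\bigwedge^2 \sP,\sP) = 0$;
\item the map $H^2(X,\bigwedge^2 \sP^\vee) \to H^2(X,\sP^\vee) \otimes H^\vee$ defined by \eqref{e:four} is injective;
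\item $\End(\sP)v \cap H = \C v$ for every $v$ in a dense subset of $H$.
\end{enumerate}
Then every endomorphism of $\Sym^2 \sR$ is a scalar.
\end{prop}

\begin{proof}
Let $\sK$ be the image of the middle arrow of \eqref{e:four}.
The exact sequence
\begin{equation*}
0 \longrightarrow {\textstyle\bigwedge^2} \sP^\vee \longrightarrow \sP^\vee \otimes H^\vee \longrightarrow \sK^\vee \longrightarrow 0
\end{equation*}
together with (1) and (2) shows that $H^1(X,\sK^\vee) = 0$.
An endomorphism of $\Sym^2 \sR$ is thus the restriction of an endomorphism $\alpha$ of $\Sym^2 H$.
By (1), the endomorphism of $\sK$ induced by $\alpha$ extends to an endomorphism of $\sP \otimes H$, that is, to an element $\beta$ of $\End(\sP) \otimes \End(H)$.
Taking global sections gives
\begin{equation*}
\delta(\alpha(v^2)) = 2\beta(v \otimes v)
\end{equation*}
in $H^0(X,\sP) \otimes H$ for every $v \in H$.
The left side is a symmetric element of $H \otimes H$, and the right side lies in $\End(\sP)v \otimes H$.
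For $v$ as in (3), both thus lie in $v \otimes H$, and by symmetry are multiples of $v \otimes v$.
Hence $v^2$ is an eigenvector of $\alpha$ for a dense set of $v$, and $\alpha$ is a scalar.
\end{proof}

For a vector bundle $\sV$ over $X$ and $k \ge 0$, denote by $\sP^k(\sV)$ the bundle of $k$-jets of sections of $\sV$, and by $\sR^k(\sV)$ the kernel of
\begin{equation*}
H^0(X,\sV) \otimes \sO_X \longrightarrow \sP^k(\sV).
\end{equation*}
If $L$ is very ample, then $\sR^0(L) = \sM_L$, and $\sR^1(L)^\vee \otimes L$ is the normal bundle of the embedding of $X$ by the complete linear system of $L$.

\begin{thm}\label{t:jets}
Let $\sO(1)$ be an ample line bundle on $X$, let $\sU$ be a vector bundle over $X$ with $\End(\sU) = \C$, and let $k \ge 0$.
Then $\sR^k(\sU(d))$ is minimal for all large $d$.
\end{thm}

\begin{proof}
Write $\sP = \sP^k(\sU(d))$ and $\sR = \sR^k(\sU(d))$.
Let $j:\sU(d) \to \sP$ be the universal differential operator and $\pi:\sP \to \sU(d)$ the projection.
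We regard $H = H^0(X,\sU(d))$ as a subspace of $H^0(X,\sP)$ by means of $j$.
For large $d$ it generates $\sP$.
We verify the conditions of Proposition~\ref{p:simple} for large $d$.

The bundle $\sP$ has a filtration with quotients $\Sym^i \Omega_X \otimes \sU(d)$ for $0 \le i \le k$.
By Serre duality and Serre vanishing, (1) thus holds, and if $n \ge 3$ then $H^2(X,\bigwedge^2 \sP^\vee) = 0$, so that (2) holds.
If $n = 2$, then (2) is by duality the surjectivity of
\begin{equation*}
H^0(X,K_X \otimes \sP) \otimes H \longrightarrow H^0(X,K_X \otimes {\textstyle\bigwedge^2} \sP).
\end{equation*}
Since $\bigwedge^2 \sP$ is a direct summand of $\sP \otimes \sP$, it is enough that $H^1(X,K_X \otimes \sP \otimes \sR)$ should vanish.
By the filtration, it is then enough that $H^1(X,\sE(d) \otimes \sR)$ should vanish for any fixed vector bundle $\sE$ and large $d$.
If $\sI$ is the ideal of the diagonal, the Leray spectral sequence embeds this group into
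\begin{equation*}
H^1(X \times X,\ \sI^{k+1} \otimes (\sE(d) \boxtimes \sU(d))),
\end{equation*}
which is $0$ for large $d$ by Serre vanishing.

To verify (3), define for $a \in \End(\sP)$ differential operators
\begin{equation*}
T_a = \pi a j:\sU(d) \longrightarrow \sU(d), \qquad D_a = aj - jT_a:\sU(d) \longrightarrow \sP,
\end{equation*}
of orders at most $k$ and $2k$.
Then $D_a$ depends linearly on $a$ and is $0$ when $a$ is a scalar.
If $v \in H$ and $a(jv) \in j(H)$, then $D_a v = 0$.

We claim that $D_a = 0$ only when $a$ is a scalar.
If $D_a = 0$, then $T_a$ preserves for each $x \in X$ the germs of sections which vanish to order at least $k+1$ at $x$.
Suppose that $T_a$ has order $e \ge 1$, with principal symbol $\sigma$.
Choose a point $x$, a germ of a function $t$ vanishing at $x$, and a germ of a section $u$, with $\sigma(dt)u$ non-zero at $x$.
Then $T_a(t^{k+1}u)$ has as its leading term at $x$ a non-zero multiple of $t^{k+1-e}\sigma(dt)u$, which is impossible.
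Thus $T_a$ is $\sO_X$-linear and hence a scalar.
Since $aj = jT_a$ and the image of $j$ generates $\sP$, the claim follows.

By the filtration of $\sP$, the dimension of $\End(\sP)$ is at most a constant $c$ independent of $d$.
For large $d$, the space $H$ maps onto the direct sum of the fibres of $\sP^{2k}(\sU(d))$ at any $c$ distinct points.
If $a$ is not a scalar, the linear map $\sP^{2k}(\sU(d)) \to \sP$ defined by $D_a$ is non-zero at each point of a dense open set.
The kernel of $D_a$ on $H$ has therefore codimension at least $c$.
These kernels are parametrised by the projective space of $\End(\sP)/\C$, which has dimension less than $c$.
Their union is thus contained in a proper closed subset of $H$, and (3) holds outside it.

It follows from Proposition~\ref{p:simple} that $\Sym^2 \sR$ is indecomposable.
If $r$ is the rank of $\sR$, then
\begin{equation}\label{e:disc}
c_1(\sR)^2 - 2r\ch_2(\sR) = c_1(\sP)^2 + 2r\ch_2(\sP).
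\end{equation}
The right side has positive degree for large $d$, while the left side would be $0$ if $\sR$ became a sum of copies of a line bundle on a finite \'etale cover.
Also $\deg \sR = -\deg \sP$ is negative.
By Lemma~\ref{l:alt}, it remains only to exclude a reduction to $\GSp_r$.
Such a reduction would give an isomorphism $\sR^\vee \simeq \sR \otimes N$ for some line bundle $N$, so that $r$ would divide $2\deg \sR$.
This is impossible for large $d$, because $\deg \sR$ is linear in $d$ while $r$ grows as $d^n$.
\end{proof}

Taking $\sU = \sO_X$ and $k = 1$, and noting that the normal bundle has positive degree, we see that the normal bundle of the embedding defined by $\sO(d)$ is minimal for large $d$.
By Theorem~\ref{t:min} its Schur functors are indecomposable, and they remain so after pullback along any surjective morphism from a projective variety.
For projective space the conditions of Proposition~\ref{p:simple} can be checked directly.

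\begin{cor}\label{c:ver}
Let $n \ge 3$ and $d \ge 3$.
Then every Schur functor of the normal bundle of the $d$th Veronese embedding of $\bP^n$ is stable.
\end{cor}

\begin{proof}
By Lemma~\ref{l:stable}, it is enough to show that $\sR = \sR^1(\sO(d))$ is minimal and polystable.
Here $\sP = \sO(d-1)^{n+1}$, and the space $H$ of forms of degree $d$ is embedded in $H^0(\bP^n,\sP)$ by the gradient.
Conditions (1) and (2) of Proposition~\ref{p:simple} hold because line bundles on $\bP^n$ have no $H^1$ or $H^2$.

Condition (3) says that a general form is determined by the span of its partial derivatives, a fact due to Carlson and Griffiths \cite{CG80}.
It can be seen as follows.
If a constant matrix $a$ sends the gradient of $v$ to a gradient, then the product of $a$ with the Hessian matrix of $v$ is symmetric.
By semicontinuity it suffices to find one $v$ for which this symmetry forces $a$ to be a scalar.
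Take $v = \sum_i x_i^{d-1}x_{i+1}$, with indices modulo $n+1$.
If $Q$ is the coefficient of a monomial in the Hessian, then $aQ$ is symmetric, so that $a$ preserves the image of $Q$.
For $d \ge 4$ these images include the coordinate axes.
For $d = 3$ they are the spans of three consecutive coordinate axes, and since $n \ge 3$ each axis is an intersection of such spans.
Thus $a$ is diagonal.
Since the $(i,i+1)$ entries of the Hessian are non-zero, $a$ is a scalar.

By Proposition~\ref{p:simple} and \eqref{e:disc}, Lemma~\ref{l:alt} now applies to $\sR$.
The exact sequence defining $\sR$ shows that $H^1(\bP^n,\sR(1-d)) \ne 0$, and its dual that $H^1(\bP^n,\sR^\vee(i)) = 0$ for every $i$.
Hence $\sR^\vee$ is not a twist of $\sR$, and $\sR$ is minimal.

The bundle $\sR$ is homogeneous under $\SL_{n+1}$, with fibre
\begin{equation*}
\bigoplus_{i=2}^d x_0^{d-i} \Sym^i \langle x_1, \dots, x_n \rangle
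\end{equation*}
at $(1:0:\dots:0)$.
The summands are pairwise non-isomorphic irreducible representations of $\SL_n$, and $x_1\partial/\partial x_0$ maps each summand other than the last non-trivially into the next.
The only invariant subsheaves of $\sR$ are therefore the $\sR^i(\sO(d))$ for $1 \le i \le d$.
The quotient $\sR^{i-1}(\sO(d))/\sR^i(\sO(d))$ is $(\Sym^i \Omega)(d)$, whose slope decreases strictly with $i$.
Thus every non-zero proper invariant subsheaf of $\sR$ has slope less than that of $\sR$.
Applying this to the maximal destabilising subsheaf and then to the socle \cite[Sections~1.5 and 1.6]{HL10}, both of which are invariant, shows that $\sR$ is polystable.
\end{proof}

The bound on $d$ in Corollary~\ref{c:ver} is sharp.
For $d = 2$ the normal bundle is the symmetric square of the tangent bundle of $\bP^n$, and its own symmetric square is decomposable.

\end{document}
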